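# Non-uniqueness of dissipative solutions for the variational wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equation $u_{tt}-c(u)(c(u)u_x)_x=0$ with an arbitrary smooth, uniformly positive, nonconstant wave speed. We construct smooth initial data whose classical solution splits, at the first breaking time, into a continuum of dissipative solutions. We also prove that dissipative solutions cannot be selected continuously in the data. In particular, no Lipschitz metric of the kind known for the Hunter–Saxton equation exists for them.

## 1. Introduction

The variational wave equation
$$u_{tt}-c(u)(c(u)u_x)_x=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1),\tag{1.1}$$
describes the director field of a nematic liquid crystal. The Hunter–Saxton equation was derived from it as the asymptotic equation for weak waves moving in one direction [12]. We assume that $c$ is smooth and bounded below by a positive constant. With
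$$R=u_t+cu_x,\qquad S=u_t-cu_x,\qquad k=\frac{c'(u)}{4c(u)},$$
smooth solutions satisfy
$$R_t-cR_x=k(R^2-S^2),\qquad S_t+cS_x=k(S^2-R^2).\tag{1.2}$$
Waves can break: $kR$ or $kS$ may reach $+\infty$ in finite time [8]. A conservative continuation keeps the energy that has concentrated, and the slope returns from $-\infty$. A dissipative continuation discards this energy.

**Definition 1.1.** A bounded continuous function $u$ on a time strip, with $R,S\in L^\infty_tL^2_x$, is a *dissipative solution* if

1. $u_{tt}-(c^2u_x)_x=-cc'u_x^2$ in distributions, and the data are attained ($u_1$ weakly in $L^2$);
2. outside a null set of times, the energy $\frac14\int(R^2+S^2)\,dx$ is nonincreasing and does not exceed the energy of the data;
3. $kR$ and $kS$ are bounded from below.

The last condition is the Oleinik-type inequality that forbids the return from $-\infty$; compare [10, 14].

For the Hunter–Saxton equation both continuations are well posed. Bressan, Holden and Raynaud [4] constructed a metric in which the conservative flow is Lipschitz. Dissipative solutions are unique [7, 14] and also admit a Lipschitz metric [3]. They are unique for the Camassa–Holm equation as well [9, 13].

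For (1.1) itself, conservative solutions exist [6, 11], are unique [2], and admit a Lipschitz metric [1]. Dissipative solutions were constructed for monotone $c$ by Zhang and Zheng [15] and by Bressan and Huang [5], in both cases by compactness. The paper [5] is the closest to ours. It asks whether characteristic variables yield a semigroup of dissipative solutions, identifies a loss of transversality where both families break together, and leaves uniqueness open.

We show that the dissipative problem is ill posed for **every** nonconstant $c$.

- There are $C^\infty$ data, equal to a constant state outside a compact set, that have a continuum of dissipative solutions (Theorem 6.3).
- These data are the $C^\infty$ limit of two sequences of data whose dissipative solutions stay apart, however the solutions are chosen (Theorem 7.2). Hence no additional admissibility criterion can restore continuous dependence, and there is no Lipschitz metric (Corollary 7.3).

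The mechanism needs both families of waves. A packet of backward waves is prepared so that all of it breaks at almost the same point. On its way it crosses a forward packet. If the amplitude of that packet is raised slightly, the breaking is delayed. During the delay, the backward packet lowers the amplitude of a second, very narrow forward packet that passes through the breaking point. In suitable units the new perturbation is $-2$ times the old one.

We arrange such events at the times $1+q^n$, with $q=9/10$. The successive perturbations then obey
$$\sigma_{n-1}\approx-2\sigma_n .$$
This is a discrete version of $\dot x=\lambda x/t$ with $\lambda$ large, whose solutions $Ct^\lambda$ all start from zero. The linear approximation is valid for $|\sigma_n|\lesssim q^{5n}$, and this range contains $2^{-n}$. The packets have polynomially small energies and exponentially short lifetimes, which allows the data to be smooth.

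Section 2 introduces the Lagrangian system and the data. Section 3 focuses the packets, and Section 4 proves the amplification estimate. Section 5 constructs the branching solutions. Sections 6 and 7 return to the original variables.

## 2. Dissipative solutions in Lagrangian coordinates

### 2.1. The characteristic system

Choose $u^*$ with $c'(u^*)\ne0$. An affine change of $u$ and a dilation of $x$, which preserve Definition 1.1, reduce us to
$$u^*=0,\qquad c(0)=1,\qquad c'(0)=4 .$$
Set $v=\int_0^u\sqrt c$ and $\kappa(v)=k/\sqrt c$, so that $\kappa(0)=1$.

Following [6], we use labels $X$ and $Y$ that are constant along backward and forward characteristics, respectively. Put $a^2=\sqrt c\,t_X$, $b=Ra$, $\alpha^2=\sqrt c\,t_Y$ and $\beta=S\alpha$. Let $H$ be the indicator function of $(0,\infty)$. We study the following system for $U=(a,b,\alpha,\beta,v)$:
$$\begin{aligned}
a_Y&=-\kappa\alpha_+^2b,&\quad b_Y&=-\kappa\beta^2H(\alpha)a_+,&\quad v_X&=a_+b,\\
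\alpha_X&=-\kappa a_+^2\beta,& \beta_X&=-\kappa b^2H(a)\alpha_+,& v_Y&=\alpha_+\beta .
\end{aligned}\tag{2.1}$$
Where $a,\alpha>0$ this is (1.2). A backward characteristic *breaks* when $a$ reaches zero, and a forward one when $\alpha$ does. Afterwards it no longer acts on the other family. This is the dissipative system of [5] in different unknowns.

Let $Q_L=[-L,L]^2$ and $\Delta=Q_L\cap\{X+Y\ge0\}$. We solve (2.1) on intersections of $\Delta$ with rectangles. A *solution* is a bounded Borel function that satisfies the equations in integral form along every coordinate line. The inflow data are $(a,b)$ on the lower boundary, $(\alpha,\beta)$ on the left boundary, and $v$ on both, subject to $dv=a_+b\,dX+\alpha_+\beta\,dY$. This form is closed by the other four equations.

All our data are within $O(L)$ of $(0,1,0,1,0)$, and for small $L$ the same is then true of the solutions. In particular $\frac12\le b,\beta,\kappa\le2$, so $a$ is nonincreasing in $Y$ and $\alpha$ is nonincreasing in $X$. The next lemma is a local version of [5, Theorem 1].

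**Lemma 2.1.** *A solution exists for all such inflow data. If the data of a sequence of solutions converge almost everywhere, then a subsequence converges to a solution with the limiting data. The convergence is uniform for $v$, uniform along almost every vertical line for $(a,b)$, and uniform along almost every horizontal line for $(\alpha,\beta)$.*

*Proof.* Replace $H$ by $H_j(z)=\min(1,jz_+)$ and omit the equation for $v_Y$. Picard iteration solves the resulting system. The following argument applies both to these approximations and to a sequence of exact solutions.

The functions $v$ are uniformly Lipschitz. The coefficients $\kappa\alpha_+^2$ and $\kappa\beta^2H_j(\alpha)$ have uniformly bounded variation in $X$, because $\alpha$ is monotone. Their primitives in $Y$ therefore have bounded variation in $X$ and are Lipschitz in $Y$. By Helly's theorem, a subsequence of these primitives converges everywhere. Thus the coefficients converge weak-$*$ on each vertical line, and $(a,b)$ converges uniformly on each line where its data converge. The same argument applies to $(\alpha,\beta)$.

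The equations for $a_Y$, $\alpha_X$ and $v_X$ pass to the limit. They show that the sets $\{\alpha=0<a\}$ and $\{a=0<\alpha\}$ are null, since a Lipschitz function has zero derivative almost everywhere on a level set. Hence the equations for $b$ and $\beta$ pass to the limit on almost every line. On the exceptional lines we redefine the unknowns by solving their ordinary differential equations, which does not affect the transversal equations. Closedness of the form above gives the equation for $v_Y$. ∎

### 2.2. The data

Fix $q=9/10$ and a small $\eta>0$. Except in Section 3, the constants in $C$, $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $c$. Estimates at level $n$ are asserted for $n$ large depending on $\eta$, so that terms $o(1)$ can be absorbed in $O(\eta)$. Put
$$\tau_n=q^n,\qquad I_n=\Big[\frac1{n+1},\frac1n\Big],\qquad \ell_n=|I_n|,\qquad \omega_n=e^{-n^2/2}.$$
Write $I_n[z,z']$ for the part of $I_n$ with relative coordinate in $[z,z']\subset[0,1]$, and set
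$$K_n=I_n[0,1-\eta],\qquad G_n=I_n[\eta,1-2\eta],\qquad K_n^*=I_n[1-\tfrac34\eta,1-\tfrac14\eta].$$
Let $X_n$ be the midpoint of $K_n^*$. Let $\psi_n$ be a rescaled copy of a fixed smooth function, with $0\le\psi_n\le1$, equal to one on $G_n$ and supported in the interior of $K_n$.

A *ramp* from $A$ to $A'$ on an interval is the function $A+(A'-A)\chi$ of the relative coordinate, where
$$\chi(z)=(1+e^{\cot\pi z})^{-1}.$$
Let $\bar a=(1+1/n)\tau_n$ on $K_n$, and join consecutive values by ramps on the intervals $I_n\setminus K_n$. Define
$$\Phi(X,T)=\int_0^X(\bar a-T)_+^2\,dX',\qquad s_n=\Phi(X_{n-1},\tau_n),\qquad r_n=\tfrac12\ell_ns_n^2 .$$
The main contribution to $s_n$ comes from $K_{n-1}$, and
$$s_n=(1+O(\eta))\,\ell_n(\tau_{n-1}-\tau_n)^2,\qquad \frac{s_{n-1}}{s_n}\to q^{-2},\qquad \Phi(X_n,0)\asymp s_n.\tag{2.2}$$
Fix a constant $\Theta\ge2$ such that $\Phi(1/n,0)\le\Theta s_n/4$. Let $A_n$ be the smallest of the numbers $\Phi(X_j,0)$ that are at least $n^5q^{n/2}$. Then $A_n\asymp n^5q^{n/2}$.

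We define $\alpha_0$ on $I_n$ as a thin spike followed by a plateau. It ramps from $s_{n+1}$ to $A_n$ on $[\frac1{n+1},p_n]$, ramps from $A_n$ to $s_n$ on $[p_n,y_n]$, and equals $s_n$ on $J_n=[y_n,\frac1n]$. Both ramps have length $w_n$, chosen so that the integral of $\alpha_0^2$ over the spike is $\tau_n-\tau_{n+1}$. Thus $w_n\asymp n^{-10}$. The function $T(Y)=\int_0^Y\alpha_0^2$ satisfies
$$T=\tau_n+O(s_n^2)\ \text{ on }J_n,\qquad T(p_n)=\tfrac12(\tau_n+\tau_{n+1})+o(\tau_n).\tag{2.3}$$

For $z<0$ set $\bar a(z)=\alpha_0(z)=e^{-1/z^2}$. For small $L$, both functions are smooth on $[-L,L]$, flat at zero, and positive elsewhere. We take $1/L$ to be an integer.

**Definition 2.2.** A *profile* is a smooth function $a_0$ on $[-L,L]$ with $a_0=\bar a$ for $X\le0$ and $|a_0-\bar a|\le3\tau_n/n$ on each $I_n$. A solution *has profile $a_0$* if $v(0,0)=0$ and
$$(a,b,\alpha,\beta)=(a_0(X),1,\alpha_0(Y),1)\quad\text{on }X+Y=0.$$
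A solution in the first quadrant is *admissible* if $v(0,0)=0$ and, on each $I_n$,
$$|a(\cdot,0)-\bar a|\le4\tau_n/n,\qquad |b(\cdot,0)-1|+|\alpha(0,\cdot)-\alpha_0|+|\beta(0,\cdot)-1|\le\omega_{n+2}.$$
It is *plain at level $n$* if $|a(\cdot,0)-\bar a|\le\omega_n$ on $I_n$. It is *focused at level $n$* if $|a(X,y_n)-r_n|\le r_n/4$ for all $X\in G_n$.

**Lemma 2.3.** *If $L$ is small, every solution with a profile $a_0$ is admissible, and $|a(\cdot,0)-a_0|\le\omega_n$ on $I_n$.*

*Proof.* Let $X\in I_n$ and $-X\le Y\le0$. Then $\alpha\le e^{-n^2}$, so $a=a_0+O(e^{-2n^2})$. If $\alpha(X,Y)>0$, then $\int_{-Y}^Xa_+^2\,dX'\lesssim e^{-n^2}$, which forces $X+Y\lesssim e^{-n^2}\tau_n^{-2}$. Hence $|b(X,0)-1|\lesssim e^{-n^2}\tau_n^{-2}$. The other axis is treated in the same way, with $s_n$ in place of $\tau_n$. ∎

### 2.3. Where the characteristics break

Let $\Lambda_n=I_n\times[0,\frac1{n-2}]$.

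**Lemma 2.4.** *On $[0,\frac1n]\times[0,\frac1{n-2}]$, an admissible solution satisfies $\kappa,b,\beta=1+O(A_n)$, $a_+\lesssim\tau_n$, $\alpha_+\le2\alpha_0\lesssim A_n$, and*
$$a=a(X,0)-T(Y)+O(A_n\tau_n),\qquad \alpha=\alpha_0(Y)-\Phi(X,T(Y))+O(s_n/n).\tag{2.4}$$
*Moreover $a<0$ on the top side of this rectangle, and the following hold in $\Lambda_n$.*

*(a) If $Y\le p_n$, then $a\gtrsim\tau_n$.*

*(b) If $Y\ge p_n$, then $\int_{I_n}a_+^2\,dX\lesssim\eta\alpha_0$ and $\alpha=(1+O(\eta))\alpha_0$.*

*(c) If $Y\in J_{n+1}$, then $\alpha(\cdot,Y)$ changes sign in $K_n^*$.*

*(d) If $X\in K_n^*$, or if $X\in K_n$ and the solution is plain at level $n$, then $a(X,\cdot)$ changes sign in the interval $\{Y\in I_{n-1}:\alpha_0\ge\tau_n\}$.*

*(e) If $|a(X,y_n)-r_n|\le r_n/2$, then $a(X,\cdot)$ changes sign in $J_n$.*

*(f) If $\alpha(X,Y)>0$, then $\alpha_0(Y)\gtrsim s_n$.*

*Proof.* Monotonicity bounds $a_+$ and $\alpha_+$, and integration then bounds $b-1$, $\beta-1$ and $v$. Since $a_+\lesssim\tau_j$ for $X\in I_j$, we have $\alpha=\alpha_0+O(s_n)$. This gives the first formula in (2.4). It follows that $a_+^2=(\bar a-T)_+^2+O(\tau_j\tau_n/n)$ for $X\in I_j$, $j\ge n$, which gives the second. The sign on the top side and (a) follow from (2.3).

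Statement (b) is clear where $\alpha_0\ge\tau_n$. At the other points $Y\ge p_n$ we have $\alpha_0\ge s_n$ and $T\ge\tau_n-\tau_n^2$, so that $\Phi(1/n,T)\lesssim\eta s_n$.

For (c), note that $\alpha=\Phi(X_n,\tau_{n+1})-\Phi(X,\tau_{n+1})+o(s_n)$ on $J_{n+1}$. For (d), the values of $T$ at the ends of the stated interval are $\tau_n+O(\tau_n^2)$ and $\tau_{n-1}+O(\tau_n^2)$, while $a(X,0)$ lies between them with a margin $\gtrsim\tau_n/n$. By (b), $a$ decreases by $(2+O(\eta))r_n$ across $J_n$, which proves (e).

Finally, if $Y\le\frac1{n+2}$, integration over $I_{n+1}$ gives $\Phi(X,T(Y))\gtrsim s_n$. If $Y\ge\frac1{n+2}$, then $\alpha_0\ge s_{n+2}$. This proves (f). ∎

## 3. Focusing

Forward characteristics break inside the strip over $K_n$, so the solution is not smooth there. Nevertheless it can be focused by a smooth profile.

**Proposition 3.1.** *Let $n$ be large, and let a solution with some profile be given on $\Delta\cap\{X\le\frac1{n+1}\}$. One can choose $a_0$ on $K_n$, equal to $\bar a$ near the endpoints and satisfying*
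$$|a_0-\bar a|\le2\tau_n/n,\qquad |\partial^la_0|\le C_l\tau_n\ell_n^{-l}\quad(l\ge1),\tag{3.1}$$
*so that every continuation of the solution is focused at level $n$. The constants $C_l$ depend only on $l$, $c$ and $\eta$.*

*Proof.* In this proof constants may depend on $\eta$. We write $\tau,s,\ell$ for $\tau_n,s_n,\ell_n$, and put $\bar w=\sum_{j\ge n}w_j\lesssim n^{-9}$.

*Step 1: the forward characteristics.* Let $\bar\alpha=\alpha_0(Y)-\Phi(X,T(Y))$. Call $Y\in(0,y_n]$ *permanent* if $\bar\alpha\gtrsim s$ for all $X\in K_n$, and *extinct* if $-\bar\alpha\gtrsim s$ for all $X\in K_n$. By (2.4), $\alpha$ has the same sign as $\bar\alpha$ at such points, for every continuation.

By the definition of the numbers $s_j$, the point $y_n$ and the plateau $J_{n+1}$ are permanent, and the plateaus $J_j$ with $j\ge n+2$ are extinct. Points with $\alpha_0\ge\Theta s$ are permanent. At a peak $p_j$ with $A_j\le\Theta s$ we have $T\lesssim s^2$, so that $\bar\alpha=\Phi(X_i,0)-\Phi(X,0)+o(s)$ for some $i$. Since $\operatorname{dist}(X_i,K_n)\gtrsim\ell$, every peak is either permanent or extinct.

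On the part of a ramp where $\alpha_0\le\Theta s$, the function $T$ varies by $O(s^2)$. There $\bar\alpha-\alpha_0$ is independent of $Y$ up to $o(s)$. Such a part is therefore entirely permanent, or entirely extinct, or has an extinct foot and a permanent top. Denote the finitely many parts of the third kind by $\Omega_i$, their tops by $z_i$, and the lengths of the ramps containing them by $w^{(i)}$. Let $\Omega$ consist of the points $z_i$ and the permanent pieces listed above. The rest of $(0,y_n]$ is extinct.

*Step 2: the effect of $\Omega_i$.* Define
$$\phi_i(\zeta)=\big|\{Y\in\Omega_i:\alpha_0(Y)>\alpha_0(z_i)-\zeta\}\big|.$$
For $X\in K_n$ and $\zeta=\bar\alpha(X,z_i)+o(s)$, the height $\lambda=\alpha_0(z_i)-\zeta$ lies between the heights of the foot and the top, at a distance $\gtrsim s$ from both. A ramp with foot value $s'$ and peak value $A$ takes the value $\lambda$ at the distance
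$$\frac{w^{(i)}}\pi\operatorname{arccot}\log\frac{A-\lambda}{\lambda-s'}$$
from its foot. After cutting off $\phi_i$ outside the relevant range, we may therefore assume that it is smooth on $\mathbb R$, with
$$|\phi_i^{(l)}|\le C_lw^{(i)}s^{-l}\qquad(l\ge0).\tag{3.2}$$

For any continuation, and for $0\le X\le\max K_n$ and $Y\in\Omega_i$, we have $\alpha_+\lesssim s$. Hence $\beta=1+O(s)$, while $v$ and $a$ differ from their values at $(X,z_i)$ by $O(s)$ and $O(s^2)$. Since $\int_0^Xa_+^2\lesssim s$, the equation for $\alpha$ gives
$$\alpha(X,Y)-\alpha(X,z_i)=\alpha_0(Y)-\alpha_0(z_i)+O(s^2).$$
Consequently, for $X\in K_n$,
$$\int_{\Omega_i}\kappa\beta^2H(\alpha)\,dY=\big(\kappa\,\phi_i(\alpha)\big)(X,z_i)+O(w^{(i)}s),\qquad \int_{\Omega_i}\kappa\alpha_+^2\,dY\lesssim w^{(i)}s^2.\tag{3.3}$$

*Step 3: a smooth model.* Given bounded Borel functions $(\alpha,\beta,v)$ on $\Omega$, define
$$(f_1,f_2)=\begin{cases}(\kappa\alpha^2,\ \kappa\beta^2)&\text{on }\Omega,\\ \big(0,\ |\Omega_i|^{-1}(\kappa\,\phi_i(\alpha))(z_i)\big)&\text{in the interior of }\Omega_i,\\ (0,0)&\text{elsewhere}.\end{cases}$$
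Determine $(a,b)$ on $[0,y_n]$ from
$$a_Y=-f_1b,\quad b_Y=-f_2a,\quad b(0)=1,\quad (1-\psi_n)(a(0)-\bar a)+\psi_n(a(y_n)-r_n)=0.\tag{3.4}$$
Evolve $(\alpha,\beta,v)$ on $\Omega$ by $\alpha_X=-\kappa a^2\beta$, $\beta_X=-\kappa b^2\alpha$, $v_X=ab$. The initial values $(\alpha^\circ,\beta^\circ,v^\circ)$ are those of the given solution at $X=\frac1{n+1}$.

This is an ordinary differential equation, in the supremum norm, for
$$V=\Big(\frac{\alpha-\alpha^\circ}{s},\frac{\beta-\beta^\circ}{A_n},\frac{v-v^\circ}{A_n}\Big)$$
as a function of the relative coordinate $\xi$ in $I_n$. On any fixed ball, the maps $V\mapsto f_1/\tau$ and $V\mapsto f_2$ into $L^1$ have derivatives of every order bounded uniformly in $n$, by (3.2). Also $\int f_1=\tau(1+O(A_n))$, and thus
$$a(y_n)=(1+O(\tau))\,a(0)-\tau(1+O(A_n)).$$
The value $a^*$ of $a(0)$ that gives $a(y_n)=r_n$ is therefore $\tau(1+O(A_n))$, which is less than $\bar a$. It follows that (3.4) has a unique solution, with $a^*\le a(0)\le\bar a$ and $a\ge r_n$. Moreover $(a/\tau,b)$ is a smooth function of $(\xi,V)$ with uniformly bounded derivatives.

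Since $\ell\tau^2\lesssim s$, the vector field for $V$ has the same property. For large $n$ its size is bounded independently of the radius of the ball. The model therefore has a solution on all of $K_n$, with uniformly bounded $\xi$-derivatives of every order. We set $a_0(X)=a(X,0)$. Then (3.1) holds, and the model has $a(X,y_n)=r_n$ on $G_n$.

*Step 4: comparison.* Let $\delta$ denote the difference between a true continuation and the model. Put $\varepsilon=\tau\bar ws$ and
$$z(X)=\sup_\Omega\big(\tau s^{-1}|\delta\alpha|+|\delta\beta|+|\delta v|\big).$$
We integrate the equations in $Y$, using (3.2), (3.3), Lemma 2.3, and the fact that $a=a_+$ in the model. This gives
$$\sup_{[0,y_n]}|\delta a|\lesssim\tau\Big(\sup_\Omega|\delta b|+z+\varepsilon\Big),\qquad \sup_\Omega|\delta b|\lesssim\sup_{[0,y_n]}|\delta a|+z+\varepsilon .$$
As long as $z\le\varepsilon$, it follows that $|\delta b|\lesssim\varepsilon$ on $\Omega$ and
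$$|\delta a|\lesssim\tau\varepsilon\lesssim\bar w\ell^{-2}r_n\lesssim n^{-5}r_n.\tag{3.5}$$
In particular the true $a$ is positive, so both solutions obey the same equations in $X$ on $\Omega$. These give $z'\lesssim(1+\tau^3/s)\varepsilon\lesssim\varepsilon$. Since $z$ starts from zero, we get $z\lesssim\ell\varepsilon$. By continuity, $z\le\varepsilon$ on all of $K_n$, and (3.5) proves the claim. ∎

## 4. An amplification estimate

Let $U$ and $\tilde U$ be admissible, and write $\delta f=\tilde f-f$ for any expression $f$. Set
$$m=\min(a_+,\tilde a_+),\qquad \mu=\min(\alpha_+,\tilde\alpha_+),$$
$$D=|\delta a_+|+m|\delta b|,\qquad E=|\delta\alpha_+|+\mu|\delta\beta|,\qquad \gamma_n=\min\{1,(\Theta s_n/\alpha_0)^{1/10}\}.$$
On the segment $X=\frac1{n+1}$, $0\le Y\le\frac1{n-1}$, define
$$M_n=\int\big(|\delta\alpha_+|+\alpha_0|\delta\beta|\big)dY,\qquad \sigma_n=\int_{J_{n+1}}s_{n+1}\,\delta\beta\,dY,$$
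$$P_n=\int_{J_{n+1}}E\,dY,\qquad B_n=\int_{Y\notin J_{n+1}}\gamma_nE\,dY .$$
The signed quantity $\sigma_n$ is the one that is amplified. The quantity $B_n$ measures the perturbation outside the packet, with a discount for characteristics that will not break soon. Note that $|\sigma_n|\le M_n$ and $P_n+B_n\le2M_n$. Differences on the axes are measured by
$$\nu_n=\ell_n\sup_{I_n}|\delta a(\cdot,0)|,\qquad \epsilon_n=\sup_{(0,\frac1{n-2}]}\big(|\delta b(\cdot,0)|+|\delta\alpha(0,\cdot)|+|\delta\beta(0,\cdot)|\big).$$
Finally, put $Z_n=\eta(M_n+\nu_n)+\epsilon_n$.

**Theorem 4.1.** *If $\eta$ is small and $n$ is large, then*
$$M_{n-1}\le M_n+C(P_n+B_n+\nu_n+Z_n).\tag{4.1}$$
*If both solutions are plain at level $n$, then*
$$P_{n-1}+B_{n-1}\le q^{-1/4}B_n+CZ_n.\tag{4.2}$$
*If $U$ is focused at level $n$ and $M_n+\nu_n+\epsilon_n\le\tau_n^5$, then*
$$B_{n-1}\le q^{-1/4}B_n+CZ_n,\tag{4.3}$$
$$P_{n-1}\le C(|\sigma_n|+\nu_n+B_n+Z_n),\tag{4.4}$$
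$$\Big|\sigma_{n-1}+2\sigma_n+\int_{I_n}\delta a(X,0)\,dX\Big|\le C(B_n+Z_n).\tag{4.5}$$

*Proof.* All integrals are over $\Lambda_n$ or its sections unless stated otherwise. We call the parts $Y\le p_n$ and $Y\ge p_n$ of $\Lambda_n$ the lower and the upper part. On the left side of $\Lambda_n$, for $Y\ge\frac1{n-1}$, the functions $\alpha$ and $\beta$ still have their values on the axis. This portion of the left side therefore contributes only $O(\epsilon_n)$.

*Step 1: differential inequalities.* Introduce the densities
$$g=m^2|\delta\beta|H(\mu),\quad h=m^2|\delta H(\alpha)|,\quad \hat g=\mu^2|\delta b|H(m),\quad \hat h=\mu^2|\delta H(a)|,$$
and the remainder $\rho=CA_n(g+h+\hat g+\hat h+D+E+|\delta v|)$. By (2.1) and Lemma 2.4,
$$|\delta\beta_X|\le(1+CA_n)\,\mu\big(2|\delta b|H(m)+|\delta H(a)|\big)+C\big(\mu|\delta v|+|\delta\alpha_+|\big).\tag{4.6}$$
Almost everywhere we have
$$\mu|\delta\beta_X|\le2\hat g+\hat h+\rho,\qquad \mu_X\le-(1-CA_n)m^2H(\mu),\qquad |\delta\alpha_+|_X\le g-h+\rho.\tag{4.7}$$
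For the last inequality, subtract the equations where both $\alpha$ and $\tilde\alpha$ are positive. Where only one is positive, it equals $|\delta\alpha_+|$ and decreases at a rate of at least $(1-CA_n)m^2$. The same inequalities hold with the two families exchanged.

Define
$$E^*(Y)=E(\tfrac1{n+1},Y)+\int(2\hat g+\hat h+3\rho)\,dX,\qquad D^*(X)=D(X,0)+\int(2g+h+3\rho)\,dY .$$
By (4.7), $(\mu|\delta\beta|)_X+g$ and $E_X+h$ are both at most $2\hat g+\hat h+3\rho$. Hence
$$E(X,Y)+\int_{1/(n+1)}^Xh\,dX'\le E^*,\qquad \int g\,dX\le E^*,\tag{4.8}$$
and in the same way
$$D\le D^*,\qquad \int\hat g\,dY\le D^*,\qquad \int\hat h\,dY\le D^*.\tag{4.9}$$

*Step 2: bounds in the strip.* Let $\Sigma=\int E^*dY+\int D^*dX+\epsilon_n$. Both $v$ and $\tilde v$ are constant on the segment $Y=\frac1{n-2}$, $0\le X\le\frac1n$. Integrating $v_Y$ downwards from it gives $|\delta v|\lesssim\Sigma$. Therefore $\iint\rho\lesssim A_n\Sigma$.

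By Lemma 2.4(a), $\hat h=0$ in the lower part. By (b), $h=0$ in the upper part and
$$\iint_{\rm upper}g\lesssim\eta\Sigma.\tag{4.10}$$
Where $\alpha_0\ge\Theta s_n$, we have $\mu\ge\alpha_0/2$, $h=0$, and $\int g\,dX\le\Theta s_nE^*/\alpha_0$. Together with (4.8), this gives for every $Y$
$$\int(g+h)\,dX\le2\gamma_nE^*,\qquad \gamma_nh=h.\tag{4.11}$$

We claim that
$$\iint\gamma_n\hat g\lesssim\eta\Sigma.\tag{4.12}$$
In the lower part, $|\delta b|\lesssim D^*/\tau_n$. In the upper part, we add $\int_{p_n}^Y|\delta b_Y|$ to this bound. We have $\int\gamma_n\alpha_0^2\,dY=o(\tau_n)$, because $\gamma_n=o(1)$ where $\alpha_0\ge\tau_n$. Also $\int_{Y>Y'}\mu^2H(m)\,dY\le2m(X,Y')$. Fubini's theorem gives
$$\int\gamma_n\hat g\,dY\le o(1)D^*+2\int_{Y>p_n}m|\delta b_Y|\,dY\le o(1)D^*+2\int_{Y>p_n}(2g+\rho)\,dY,$$
and (4.12) follows from (4.10).

Use (4.11) and (4.12) in the lower part, and (4.10) in the upper part. We obtain
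$$\iint_{Y\in J_{n+1}}(g+h)\lesssim P_n+\eta\Sigma,\qquad \iint_{Y\notin J_{n+1}}(g+h)\lesssim B_n+\eta\Sigma.\tag{4.13}$$
Thus $\int D^*\lesssim P_n+B_n+\nu_n+\epsilon_n+\eta\Sigma$. By (4.9), $\Sigma\lesssim M_n+\epsilon_n+\int D^*+\eta\Sigma$. For small $\eta$ we conclude that
$$\Sigma\lesssim M_n+\nu_n+\epsilon_n,\qquad \eta\Sigma\lesssim Z_n,\qquad \int D^*\,dX\lesssim P_n+B_n+\nu_n+Z_n.\tag{4.14}$$

By (4.6), $\alpha_0|\delta\beta_X|\lesssim\hat g+\hat h+\rho$ in the upper part, and $\alpha_0|\delta\beta_X|\lesssim\alpha_0^2D^*/\tau_n+\rho$ in the lower part. Hence
$$\iint\alpha_0|\delta\beta_X|\lesssim\int D^*\,dX+Z_n,\qquad \iint_{Y\in J_{n+1}}s_{n+1}|\delta\beta_X|\lesssim Z_n.\tag{4.15}$$
The first bound, together with (4.7) and (4.14), proves (4.1). With Lemma 2.4(f) it also gives, for every $X\in I_n$,
$$\int g\,dY\lesssim\frac{\tau_n^2}{s_n}\int\alpha_0|\delta\beta|\,dY\lesssim\frac{M_n+\nu_n+\epsilon_n}{\ell_n}.\tag{4.16}$$

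*Step 3: the perturbation outside the packet.* In the focused case let $G'=\{X\in G_n:D^*\le r_n/4\}$. Chebyshev's inequality gives $|G_n\setminus G'|\lesssim\tau_n^5/r_n=o(\ell_n)$. The set $\mathcal X=I_n\setminus(G'\cup K_n^*)$ thus has measure at most $4\eta\ell_n$.

Put $\mathcal H=\iint_{Y\notin J_{n+1}}h$. By Lemma 2.4(c), $h=0$ on $\mathcal X\times J_{n+1}$. The definition of $D^*$ and (4.16) then yield
$$\int_{\mathcal X}D^*\,dX\le\mathcal H+CZ_n.\tag{4.17}$$
It is essential that the coefficient of $\mathcal H$ is one.

For $X\in G'$, both backward characteristics break in $J_n$ by Lemma 2.4(e), so $\hat h(X,\cdot)$ is supported in $J_n$. For $X\in K_n^*$, it is supported where $\gamma_n=o(1)$, by (d). Hence, by (4.9) and (4.17),
$$\iint_{Y\notin J_n}\gamma_n\hat h\le\mathcal H+CZ_n .$$
Multiply the first inequality of (4.8) by $\gamma_n$ and integrate over $Y\notin J_n\cup J_{n+1}$. With (4.11) and (4.12) we find
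$$\int_{Y\notin J_n\cup J_{n+1}}\gamma_nE(\tfrac1n,Y)\,dY+\mathcal H\le B_n+\mathcal H+CZ_n .$$
The terms $\mathcal H$ cancel. Since $E(\frac1n,\cdot)=0$ on $J_{n+1}$, and $\gamma_{n-1}\le q^{-1/4}\gamma_n$ by (2.2), this proves (4.3).

In the plain case, Lemma 2.4(d) applies to all $X\in K_n\cup K_n^*$. Take $\mathcal X=I_n\setminus(K_n\cup K_n^*)$ and repeat the argument without excluding $J_n$. Since $\gamma_n=1$ on $J_n$, we obtain (4.2).

*Step 4: the factor $-2$.* We return to the focused case. Fix $X\in G'$, and let $Y^\dagger\in J_n$ be the first zero of $m(X,\cdot)$. For $Y<Y^\dagger$, the Wronskian $W=\tilde ab-a\tilde b$ satisfies
$$W_Y=-b\tilde b\,\delta(\kappa\alpha_+^2)+a\tilde a\,\delta(\kappa\beta^2H(\alpha)).$$
Thus $|W_Y|\lesssim g+h+\rho$. On $J_{n+1}$ both $\alpha$ and $\tilde\alpha$ are positive, and $a,\tilde a=(1+o(1))(\tau_n-\tau_{n+1})$. By (2.2),
$$W_Y=2\ell_n^{-1}s_{n+1}\,\delta\beta+O(\eta g+\rho)\qquad\text{on }J_{n+1}.$$
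Integrating in $Y$, and using (4.13) and the second bound in (4.15), we get
$$W(X,Y^\dagger)=\delta a(X,0)+\frac{2\sigma_n}{\ell_n}+f(X),\qquad \int_{G'}|f|\,dX\lesssim B_n+Z_n.\tag{4.18}$$

Suppose that $a$ vanishes first. Then $W=\tilde ab$ at $Y^\dagger$, and $\tilde a(X,Y^\dagger)$ is the integral of $\tilde\kappa\tilde\alpha^2\tilde b=(1+O(\eta))s_n^2$ over the interval on which $\delta H(a)=1$. The other case is symmetric. In both cases,
$$s_n^2\int_{J_n}\delta H(a)\,dY=(1+O(\eta))W(X,Y^\dagger),\qquad \int_{J_n}\hat h\,dY\lesssim|W(X,Y^\dagger)|.\tag{4.19}$$
The integral of $\hat h$ over $(I_n\setminus G')\times J_n$ is $O(B_n+Z_n)$, by Lemma 2.4(d), (4.17) and (4.13). Integrating $E\le E^*$ over $J_n$ and using (4.12) now gives (4.4).

Finally, on $I_n\times J_n$,
$$s_n\,\delta\beta_X=-s_n^2\,\delta H(a)+O(\eta\hat h+\hat g+\rho).$$
At $X=\frac1{n+1}$ we have $\int_{J_n}s_n|\delta\beta|\,dY\lesssim B_n$. Integrate over $I_n\times J_n$, and use (4.12), (4.18), (4.19) and $|G'|=(1+O(\eta))\ell_n$. The result is (4.5). ∎

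## 5. Branching in Lagrangian coordinates

We now fix $\eta$ small enough for Theorem 4.1 and the two lemmas below, then $L$, and then a large integer $n_0$.

Let $N>n_0$. Take $a_0^N=\bar a$ outside $K_N,\dots,K_{n_0+1}$. Solve from left to right by Lemma 2.1, choosing $a_0^N$ on each of these intervals by Proposition 3.1. We obtain a solution $U^N$ on $\Delta$ with profile $a_0^N$. It is focused at the levels $n_0<n\le N$ and plain at the levels $n>N$.

**Lemma 5.1.** *There is $\theta_0\asymp\tau_{n_0}^5$ with the following property. For each $N$ and each $\theta\in(0,\theta_0]$ there are a number $\lambda$ with $\ell_N|\lambda|\le\tau_N^5$ and an admissible solution $U^{N,\theta}$ on $[0,L]^2$ such that*
$$\sigma_{n_0}(U^N,U^{N,\theta})=\theta .$$
*The inflow values of $(a,b,\alpha,\beta)$ agree with those of $U^N$, except that $\delta a(\cdot,0)=\lambda\psi_N$.*

*Proof.* For each $\lambda$ in the stated range, choose a solution with these data that equals $U^N$ for $X\le\frac1{N+1}$. Applying (4.1) to two such solutions shows that each $\sigma_n$ is continuous in $\lambda$. It vanishes at $\lambda=0$.

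Let $C\ge1$ be the constant of Theorem 4.1, and put $C_1=3C$ and $C_2=2C(C_1+1)$. Consider the conditions
$$P_n\le C_1|\sigma_n|,\qquad M_n\le C_2|\sigma_n|,\qquad B_n\le\sqrt\eta\,|\sigma_n|.\tag{5.1}$$
We have $M_N=0$, $\nu_N=\ell_N|\lambda|$, $\nu_n=0$ for $n\ne N$, and $\epsilon_n=0$ for all $n$. Theorem 4.1 gives $\sigma_{N-1}=-(1+O(\eta))\ell_N\lambda$, and it gives (5.1) at level $N-1$.

Suppose that (5.1) holds at a level $n>n_0$, and that $C_2|\sigma_n|\le\tau_n^5$. Then $Z_n\le\eta C_2|\sigma_n|$, and for small $\eta$ the theorem gives
$$|\sigma_{n-1}+2\sigma_n|\le\tfrac1{10}|\sigma_n|,\quad P_{n-1}\le2C|\sigma_n|,\quad M_{n-1}\le\tfrac32C_2|\sigma_n|,\quad B_{n-1}\le\tfrac32\sqrt\eta\,|\sigma_n|.$$
So (5.1) holds at level $n-1$.

Let $F(\lambda)=\max_{n_0\le n<N}C_2|\sigma_n|\tau_n^{-5}$. While $F\le1$, the induction applies at all levels, and the maximum is attained at $n_0$ because $1.9\,q^5>1$. At the ends of the range of $\lambda$, the term with $n=N-1$ exceeds one. Hence, as $|\lambda|$ increases from zero, $|\sigma_{n_0}|$ takes all values up to $\theta_0=\tau_{n_0}^5/C_2$. Its sign is that of $(-1)^{N-n_0}\lambda$, which we are free to choose. ∎

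**Lemma 5.2.** *Let two admissible solutions be plain at all sufficiently large levels, and let $|\delta a(\cdot,0)|\le2\omega_n$ on $I_n$ for every $n>n_0$. Then $M_{n_0}\lesssim\omega_{n_0}$.*

*Proof.* Put $\mathcal L_n=M_n+K(P_n+B_n)$, where $K$ satisfies $C+Kq^{-1/4}\le Kq^{-1/3}$. By (4.1), $\mathcal L_{n-1}\le C'(\mathcal L_n+\omega_n)$ for all $n>n_0$. At plain levels, (4.1) and (4.2) give the better bound
$$\mathcal L_{n-1}\le q^{-1/3}\mathcal L_n+C'\omega_n,$$
provided $\eta$ is small. Since $\mathcal L_n\lesssim A_n=o(q^{n/3})$, iteration from $n=\infty$ yields $\mathcal L_{n_0}\le\sum_{n>n_0}(C')^{n-n_0}\omega_n\lesssim\omega_{n_0}$. ∎

**Theorem 5.3.** *There are a profile $a_0^\infty$ and solutions $U^\theta$ on $\Delta$, $0\le\theta\le\theta_0$, all with this profile, such that $M_n(U^\theta,U^{\theta'})>0$ whenever $\theta\ne\theta'$ and $n\ge n_0$.*

*Proof.* By (3.1) and Lemma 2.1, along a subsequence $a_0^N\to a_0^\infty$ in $C^\infty$ and $U^N\to U^0$. For each $\theta>0$, a further subsequence of $U^{N,\theta}$ converges to a solution $U^\theta$ on $[0,L]^2$. Since $\lambda\psi_N\to0$, it has the same inflow data as $U^0$. We extend it by $U^0$ to the rest of $\Delta$.

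In the limit $\sigma_{n_0}(U^0,U^\theta)=\theta$, so $M_{n_0}(U^\theta,U^{\theta'})\ge|\theta-\theta'|$. For this pair $\nu_n=\epsilon_n=0$, and (4.1) gives $M_{n-1}\lesssim M_n$. Hence no $M_n$ vanishes. ∎

## 6. Dissipative solutions in Eulerian coordinates

Let $U$ have profile $a_0$. We extend it to $X+Y<0$ by solving (2.1) with $a_+,\alpha_+,H$ replaced by $a,\alpha,1$. For small $L$, Picard iteration gives a smooth solution there, depending continuously on $a_0\in C^\infty$. By monotonicity $a,\alpha>0$ in this region, so (2.1) holds on all of $Q_L$.

By (2.1), the forms
$$dt=c^{-1/2}(a_+^2\,dX+\alpha_+^2\,dY),\qquad dx=c^{1/2}(a_+^2\,dX-\alpha_+^2\,dY)\tag{6.1}$$
are closed. They define a Lipschitz map $\Psi=(t,x)$ with $\Psi(0,0)=0$. The passage from $U$ to $u$ follows the method of [5, 6].

**Lemma 6.1.** *For each $L'\le L$ there is an open square $\mathcal U_{L'}$ centered at the origin, independent of $U$ and $a_0$, that is contained in $\Psi(Q_{L'})$ and disjoint from $\Psi(\partial Q_{L'})$. The relation $v=\int_0^{u\circ\Psi}\sqrt c$ defines a weak solution $u\in H^1(\mathcal U_{L'})$ with uniformly bounded $C^{1/2}$ norm. It satisfies $R,S>0$ and*
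$$(R^2)_t-(cR^2)_x\le2k(R^2S-RS^2),\qquad (S^2)_t+(cS^2)_x\le2k(RS^2-R^2S),\tag{6.2}$$
*with integrable right-hand sides. Outside the cone $\{|x|\le2t\}$, it is smooth and depends only on $a_0$, continuously in $C^\infty$.*

*Proof.* Join two points $\Pi_1,\Pi_2$ by a horizontal and a vertical segment, in either order. One of $t$ and $x$ is monotone along this path, so
$$\int a_+^2\,|dX|+\int\alpha_+^2\,|dY|\lesssim|\Psi(\Pi_1)-\Psi(\Pi_2)|.\tag{6.3}$$
By the Cauchy–Schwarz inequality, $u$ is well defined and Hölder continuous. Inequality (6.3) also shows that the fibers of $\Psi$ are connected.

On the axes, $a(X,0)\ge\bar a(X)/2$ and $\alpha(0,Y)\ge\alpha_0(Y)/2$. By (6.3), $\Psi(\partial Q_{L'})$ avoids a fixed square about the origin. Moreover, $t$ has the sign of $X+Y$ where $XY\ge0$, and $x$ has the sign of $X-Y$ where $XY\le0$. Thus $\Psi$ has the same degree as the map $(X+Y,X-Y)$, and it covers that square.

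By the area formula almost every fiber is finite, hence a single point. We may therefore change variables with $dx\,dt=2a_+^2\alpha_+^2\,dX\,dY$. Let $\varphi$ be a test function. The pullbacks of $d(u\varphi)\wedge dx$ and $d(u\varphi)\wedge dt$ have integral zero. These two identities say that, weakly,
$$u_t+cu_x=b/a,\qquad u_t-cu_x=\beta/\alpha .$$
In particular $R^2$, $S^2$, $R^2S$ and $RS^2$ are integrable. For $f=R$ and $f=R^2$ we have
$$\iint f(\varphi_t-c\varphi_x)\,dx\,dt=2\iint\sqrt c\,fa_+^2\,\partial_Y(\varphi\circ\Psi)\,dX\,dY,$$
where $fa_+^2$ stands for $a_+b$ and $b^2H(a)$, respectively. Since $H(a)$ is nonincreasing in $Y$, (2.1) gives
$$\partial_Y(\sqrt c\,a_+b)=-k(R-S)^2a_+^2\alpha_+^2,\qquad \partial_Y(\sqrt c\,b^2H(a))\le2k(R^2S-RS^2)a_+^2\alpha_+^2 .$$
Together with the symmetric computation, this proves (6.2) and
$$R_t-(cR)_x=S_t+(cS)_x=-k(R-S)^2,\tag{6.4}$$
which is equivalent to the weak form of (1.1).

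On the line $X+Y=0$, one of $a_0(X)$ and $\alpha_0(-X)$ is negligible compared with the other. By (6.1), the image of this line, and then the image of $\Delta$, lies in $\{|x|\le2t\}$. Below the line, $\Psi$ is a diffeomorphism determined by $a_0$. This proves the last claim. ∎

**Lemma 6.2.** *Suppose that $U$ and $\tilde U$ have the same profile and give the same function $u$ on a square $\mathcal V\subset\mathcal U_{L'}$ centered at the origin. If $\Psi$ and $\tilde\Psi$ map $Q_{1/(n-1)}$ into $\mathcal V$, then $M_n(U,\tilde U)=0$.*

*Proof.* By (6.4), every continuous weak solution in $H^1_{\rm loc}$ satisfies
$$\begin{aligned}(c^{-1/2})_t-(c^{1/2})_x&=-2kc^{-1/2}R,\\ (c^{-1/2}R)_t-(c^{1/2}R)_x&=-kc^{-1/2}(R^2+S^2).\end{aligned}\tag{6.5}$$
These laws have no flux through a backward characteristic $x=y(t)$. Indeed, use a cutoff that varies in the layer $\mathcal N=\{|x-y(t)|<\varepsilon\}$. For a density $f\in L^2_{\rm loc}$, the boundary term is at most
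$$\frac C\varepsilon\iint_{\mathcal N}|f|\,|u(t,x)-u(t,y(t))|\,dx\,dt\le C\|f\|_{L^2(\mathcal N)}\|u_x\|_{L^2(\mathcal N)}\to0.\tag{6.6}$$
If $kR$ is bounded below, two backward characteristics $y_1\le y_2$ therefore satisfy
$$\frac d{dt}\int_{y_1}^{y_2}c^{-1/2}dx\le C_u\int_{y_1}^{y_2}c^{-1/2}dx.\tag{6.7}$$
So backward characteristics are unique forward in time, and the same holds for the other family.

The maps $\Psi$ and $\tilde\Psi$ agree for $X+Y\le0$ and send coordinate lines to characteristics. Characteristics of opposite families meet at most once, so $\Psi=\tilde\Psi$ and $v=\tilde v$ on $Q_{1/(n-1)}$. Differentiating, we see that $a_+$, $a_+b$ and $\alpha_+$ agree almost everywhere for the two solutions. Then (2.1) gives $\beta=\tilde\beta$ on almost every horizontal line, and $M_n=0$. ∎

We next extend $u$ to the whole line. Write $\mathcal U_L=(-4x_0,4x_0)^2$. At $t=0$, multiply $(u,u_t)$ by a fixed cutoff that equals one for $|x|\le2x_0$ and vanishes for $|x|\ge3x_0$. For a small $t_0\le x_0/10$, the resulting data have a classical solution on $\{|t|\le t_0,\ |x|\ge x_0\}$. By finite speed of propagation it agrees with $u$ for $x_0\le|x|\le\frac32x_0$.

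Gluing the two gives a compactly supported weak solution on $[-t_0,t_0]\times\mathbb R$. It is smooth for $t<0$, satisfies (6.2), and has $kR$ and $kS$ bounded below. Adding the inequalities (6.2) shows that its energy is nonincreasing. It is therefore a dissipative solution. Its data at $t=-t_0$ depend only on $a_0$, and we denote them by $\mathbf d(a_0)\in C_c^\infty\times C_c^\infty$.

One $t_0$ serves for all profiles in a $C^\infty$ neighborhood of $\bar a$, and $\mathbf d$ is continuous there. By (3.1), the profiles $a_0^N$, $a_0^N+\lambda\psi_N$ and $a_0^\infty$ lie in this neighborhood when $n_0$ is large. Equation (1.1) is invariant under $(t,x)\mapsto(1+t/t_0,\,x/t_0)$, which turns the time interval into $[0,2]$. We state the theorems in this normalization.

**Theorem 6.3.** *Let $c$ be smooth and uniformly positive, with $c'(u^*)\ne0$. There are data with $u_0-u^*,u_1\in C_c^\infty(\mathbb R)$ for which (1.1) has a family of dissipative solutions $u^\theta$, $0\le\theta\le\theta_0$, on $[0,2]\times\mathbb R$ with the following properties.*

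1. *They coincide and are smooth for $t<1$.*
2. *They are Hölder continuous with exponent $1/2$ and satisfy both local energy inequalities (6.2).*
3. *No two of them agree on any neighborhood of the point $(t,x)=(1,0)$.*

*Proof.* Take the data $\mathbf d(a_0^\infty)$, and apply the construction above to the solutions $U^\theta$ of Theorem 5.3. If $u^\theta$ and $u^{\theta'}$ agreed near the vertex of the cone, Lemma 6.2 would give $M_n(U^\theta,U^{\theta'})=0$ for large $n$. This forces $\theta=\theta'$. ∎

## 7. Nonexistence of a Lipschitz metric

To exclude every selection rule, we must show that the Lagrangian system accounts for all dissipative solutions with our data. The argument uses characteristics, in the spirit of [2, 7].

**Lemma 7.1.** *If $t_0$ and then $L'$ are small enough, independently of $n_0$, the following holds. Every dissipative solution on $[-t_0,t_0]\times\mathbb R$ with data $\mathbf d(a_0)$ is given on $\mathcal U_{L'}$ by a solution of (2.1) on $Q_{L'}$ with profile $a_0$.*

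*Proof.* The energy bound and the inequality $\|f\|_\infty^2\le2\|f\|_2\|f_x\|_2$ show that $u(t)-u(-t_0)$ is uniformly small when $t_0$ is small. Thus $u$ stays in the range where $k\asymp1$, and $R,S\ge-C_u$.

By (6.7), the backward characteristic $y(t,\xi)$ starting from $\xi$ at time $-t_0$ is unique, and it is Lipschitz and nondecreasing in $\xi$. Put $p=c^{-1/2}y_\xi$ and $r=pR$, evaluated along $y$. Integrate (6.5) between two such curves and change variables. For almost every $\xi$ we obtain
$$p_t=-2kr,\qquad r_t=-kp(R^2+S^2).\tag{7.1}$$
Since $p_t\le C_up$, both $p$ and $r$ vanish after the first zero of $p$.

Before that time, set $a=\sqrt{p/2}$ and $b=r/(2a)$. Then
$$a_t=-kb,\qquad b_t=-kS^2a_+.\tag{7.2}$$
The function $b$ is nonincreasing and at least $-C_ua$. It is therefore bounded, and its limit at the zero of $a$ is nonnegative. After that time we keep $b$ constant and continue $a$ by (7.2), so that $a\le0$. We define $\alpha$ and $\beta$ in the same way along the forward characteristic starting from $-\zeta$.

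Let $t(\xi,\zeta)$ be the time at which the two characteristics meet. It is Lipschitz because they are transversal. At each Lebesgue point of the map $\xi\mapsto p(\cdot,\xi)\in C([-t_0,t_0])$, the derivative $y_\xi$ exists for all $t$. Differentiating the intersection condition gives
$$t_\xi=\frac{y_\xi}{2c}=\frac{a_+^2}{\sqrt c},\qquad\text{and likewise}\qquad t_\zeta=\frac{\alpha_+^2}{\sqrt c}.$$
Thus (7.2) and its counterpart become the equations for $a,b,\alpha,\beta$ in (2.1), in the labels $(\xi,\zeta)$.

Next, integrate the second law in (6.5) over the triangle bounded by the two characteristics and the initial line. The flux through the forward side is $2\sqrt c\,R=2(v_t+cv_x)$. By the cutoff argument (6.6), its integral is twice the increment of $v$ along that side. With (7.1), this yields
$$v(\xi,\zeta)-v(-\zeta,\zeta)=\frac12\int_{-\zeta}^\xi r\big(t(\xi',\zeta),\xi'\big)\,d\xi'=\int_{-\zeta}^\xi a_+b\,d\xi'.$$
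The equation for $v_\zeta$ is symmetric. Exceptional lines are treated as in Lemma 2.1.

System (2.1) is invariant under an increasing relabeling $\xi=\xi(X)$, with $(a,b)$ multiplied by $\sqrt{\xi'}$, and similarly in $Y$. The segment $\{t=-t_0,\ |x|\le x_0\}$ is the image of a smooth decreasing curve in $Q_L\setminus\Delta$. Use the coordinates $X,Y$ along this curve as labels. Our solution of (2.1) then has the same data on the curve as the smooth solution of Section 6.

The smooth solution has $a,\alpha>0$ for $X+Y<0$, and (2.1) is locally Lipschitz near such values. Gronwall's inequality and continuation in $X+Y$ show that the two solutions agree up to the line $X+Y=0$. Our solution therefore has profile $a_0$. By (6.1) and the bounds of Section 2.1, all characteristics with labels in $Q_{L'}$ meet before time $t_0$ if $L'$ is small. ∎

Finally, we take $n_0$ so large that $\Psi(Q_{1/(n_0-2)})\subset\mathcal U_{L'}$ for all the solutions under consideration. The estimates of Sections 4 and 5 involve only this smaller square.

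**Theorem 7.2.** *Under the assumptions of Theorem 6.3, there are a compact set $\mathcal K\subset[0,2]\times\mathbb R$ and two sequences of smooth data with the following properties. The data equal $(u^*,0)$ outside a fixed interval, both sequences converge in $C^\infty$ to the data of Theorem 6.3, and each term has a dissipative solution on $[0,2]\times\mathbb R$. For every choice of dissipative solutions $u^N$ and $\tilde u^N$ with these data,*
$$\liminf_{N\to\infty}\|u^N-\tilde u^N\|_{L^1(\mathcal K)}>0 .$$

*Proof.* Let $N$ run through the first subsequence in the proof of Theorem 5.3, and let $\lambda_N$ be given by Lemma 5.1 for $\theta=\theta_0$. We take the data $\mathbf d(a_0^N)$ and $\mathbf d(a_0^N+\lambda_N\psi_N)$. Both sequences converge to $\mathbf d(a_0^\infty)$. Dissipative solutions exist by Lemma 2.1 and Section 6.

By Lemma 7.1, arbitrary dissipative solutions $u^N$ and $\tilde u^N$ are represented by Lagrangian solutions $V^N$ and $\tilde V^N$ with these profiles. By Lemma 2.3, the pairs $(U^N,V^N)$ and $(U^{N,\theta_0},\tilde V^N)$ satisfy the hypotheses of Lemma 5.2. Hence
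$$\sigma_{n_0}(V^N,\tilde V^N)\ge\theta_0-C\omega_{n_0}\ge\theta_0/2 .$$

Suppose that $u^N-\tilde u^N\to0$ in $L^1(\mathcal U_{L'})$ along a subsequence. By Lemma 2.1 we may assume that $V^N\to V$ and $\tilde V^N\to\tilde V$. Both limits have profile $a_0^\infty$, and $\sigma_{n_0}(V,\tilde V)\ge\theta_0/2$. The functions $\Psi$ and $v$ converge uniformly, and the Hölder bounds are uniform. Therefore $V$ and $\tilde V$ give the same function on $\mathcal U_{L'}$. Lemma 6.2 yields $M_{n_0}(V,\tilde V)=0$, a contradiction. We take for $\mathcal K$ the rescaled closure of $\mathcal U_{L'}$. ∎

The metric of [4] is weaker than the energy norm and stronger than uniform convergence. For dissipative solutions of (1.1), much milder requirements are already incompatible with a Lipschitz estimate.

**Corollary 7.3.** *Let $c'(u^*)\ne0$. Suppose that $\mathbf d\mapsto(T_t\mathbf d)_{0\le t\le2}$ assigns a dissipative solution to each datum in $(u^*,0)+C_c^\infty\times C_c^\infty$. Let $d$ be a metric on a set of states containing these trajectories. Assume that convergence of data in $C_c^\infty$ implies convergence in $d$, and that convergence in $d$ implies convergence of $u$ in $L^1_{\rm loc}$. Then no estimate*
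$$d(T_t\mathbf d,T_t\tilde{\mathbf d})\le C(t)\,d(\mathbf d,\tilde{\mathbf d}),\qquad 0\le t\le2,$$
*can hold in any neighborhood of the data of Theorem 6.3.*

*Proof.* Apply such an estimate to the two sequences of Theorem 7.2 and their common limit. It gives $u^N(t)-\tilde u^N(t)\to0$ in $L^1_{\rm loc}$ for each $t$. The solutions are uniformly bounded, so the convergence also holds in $L^1(\mathcal K)$. This contradicts Theorem 7.2. ∎

## References

[1] A. Bressan and G. Chen, Lipschitz metrics for a class of nonlinear wave equations, *Arch. Ration. Mech. Anal.* 226 (2017).

[2] A. Bressan, G. Chen and Q. Zhang, Unique conservative solutions to a variational wave equation, *Arch. Ration. Mech. Anal.* 217 (2015).

[3] A. Bressan and A. Constantin, Global solutions of the Hunter–Saxton equation, *SIAM J. Math. Anal.* 37 (2005).

[4] A. Bressan, H. Holden and X. Raynaud, Lipschitz metric for the Hunter–Saxton equation, *J. Math. Pures Appl.* 94 (2010).

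[5] A. Bressan and T. Huang, Representation of dissipative solutions to a nonlinear variational wave equation, *Commun. Math. Sci.* 14 (2016); arXiv:1407.1220.

[6] A. Bressan and Y. Zheng, Conservative solutions to a nonlinear variational wave equation, *Comm. Math. Phys.* 266 (2006).

[7] C. M. Dafermos, Generalized characteristics and the Hunter–Saxton equation, *J. Hyperbolic Differ. Equ.* 8 (2011).

[8] R. T. Glassey, J. K. Hunter and Y. Zheng, Singularities of a variational wave equation, *J. Differential Equations* 129 (1996).

[9] K. Grunert, Uniqueness of dissipative solutions for the Camassa–Holm equation, arXiv:2311.15344.

[10] B. Guelmame and J. Vovelle, Global dissipative martingale solutions to the variational wave equation with stochastic forcing, arXiv:2403.03034.

[11] H. Holden and X. Raynaud, Global semigroup of conservative solutions of the nonlinear variational wave equation, *Arch. Ration. Mech. Anal.* 201 (2011).

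[12] J. K. Hunter and R. Saxton, Dynamics of director fields, *SIAM J. Appl. Math.* 51 (1991).

[13] G. Jamróz, On uniqueness of dissipative solutions of the Camassa–Holm equation, arXiv:1611.00333.

[14] P. Zhang and Y. Zheng, Existence and uniqueness of solutions of an asymptotic equation arising from a variational wave equation with general data, *Arch. Ration. Mech. Anal.* 155 (2000).

[15] P. Zhang and Y. Zheng, Weak solutions to a nonlinear variational wave equation with general data, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 22 (2005).
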